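\documentclass[12pt]{iopart}
\usepackage{iopams}

\begin{document}

\eqnobysec
\newtheorem{proposition}{Proposition}[section]
\renewcommand\vec[1]{\boldsymbol{#1}}
\newcommand\M[1]{\mathsf{#1}}
\newcommand\RR{\mathcal{R}}
\newcommand\WW{\mathcal{W}}
\newcommand\BB{\mathcal{B}}

\title{Completeness of the solitons of the vector KdV and Yamilov lattices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vector lattice KdV equation and the vector Yamilov lattice in
$\mathbb{R}^{d}$, for any $d$. Every nondegenerate solution that approaches
the linear background at a summable rate at one end of the lattice is obtained,
by a Hankel matrix formula, from a unique solution of the linearized equation.
No smallness or spectral assumption is needed. Exponential polynomials give
the multi-soliton solutions, with arbitrary vector amplitudes and multiple
poles. We prove that this list is complete: for any other localized solution,
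the $\ell^{1}$ norm of the deviation of $\vec\phi_{n+1}-\vec\phi_{n-1}$ from its
background value grows at least logarithmically in time. For $d\ge2$ almost
all of the solitons are nonsingular at all times.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this paper is a pair of equations for a field with values in
the Euclidean space $\mathbb{R}^{d}$: the vector lattice KdV equation
\begin{equation}
  \vec\phi_{m+1,n}-\vec\phi_{m,n+1}
  =\varepsilon\,
  \frac{\vec\phi_{m+1,n+1}-\vec\phi_{m,n}}
       {\|\vec\phi_{m+1,n+1}-\vec\phi_{m,n}\|^{2}}
\label{eq:kdv}
\end{equation}
and the vector Yamilov lattice
\begin{equation}
  \frac{d}{dt}\,\vec\phi_{n}
  =\frac{\vec\phi_{n+1}-\vec\phi_{n-1}}{\|\vec\phi_{n+1}-\vec\phi_{n-1}\|^{2}}.
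\label{eq:yam}
\end{equation}
For $d=1$ these are the lattice potential KdV equation \cite{CWN86,NC95} and
one of the lattices classified in \cite{Y83}. They have the linear solutions
\begin{equation}
  \vec\phi^{\rm bg}_{m,n}=(m\mu+n\nu)\,\vec e,
  \qquad
  \vec\phi^{\rm bg}_{n}=\left(n\nu+\frac{t}{2\nu}\right)\vec e,
\label{eq:bg}
\end{equation}
where $\vec e=(0,\dots,0,1)^{T}$ and the numbers $\mu$, $\nu$ and
$\varepsilon=\mu^{2}-\nu^{2}$ are real and nonzero.

Vekslerchik \cite{V19} constructed $N$-soliton solutions on these backgrounds
for $d=3$, with amplitudes orthogonal to $\vec e$. (He gives the name `vector
KdV' to the scalar relation obtained by taking norms in \eref{eq:kdv}. His
solitons, like ours, satisfy the full system \eref{eq:kdv}.)
The equations themselves are older. Equation \eref{eq:kdv} is the rule of
Wynn's vector $\varepsilon$-algorithm \cite{W62}, and it occurs in the geometry
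of polygons and of isothermic surfaces \cite{A95,S01}. The velocities in
\eref{eq:yam} obey the vector modified Volterra lattice of \cite{ASY99}.
For that lattice, in any dimension, Adler and Postnikov \cite{AP08} found
Darboux transformations with the superposition rule \eref{eq:kdv}. They wrote
down the one-soliton solution and showed how multi-solitons and breathers
follow by iteration. This is the widest construction of solitons known to us.

These constructions give particular solutions. They do not tell whether there
are other solitons, or when a multi-soliton solution is free of singularities.
More is known for $d=1$, where the solitons and their multiple-pole versions
have a Cauchy matrix form \cite{NAH09,ZZ13}, and where Butler and Joshi
\cite{BJ10} developed the inverse scattering transform for real data and
identified the reflectionless solutions. For $d\ge2$ the spectral problem is
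not self-adjoint. Its eigenvalues can be complex and multiple, and one cannot
rule out in advance their accumulation or the presence of spectral
singularities.

We prove three results for both equations, without any assumption on the
spectrum.
\begin{enumerate}
\item In every dimension, one explicit formula gives \emph{all} nondegenerate
solutions that tend to \eref{eq:bg} at a summable rate as $n\to+\infty$,
whether or not they contain radiation (proposition \ref{prop:general}).
The solitons are its finite-rank case (proposition \ref{prop:solitons}).
\item For $d\ge2$ the solitons are nonsingular at all times for almost all
amplitudes. This fails for \eref{eq:yam} with $d=1$. There is also an explicit
sufficient condition for regularity (proposition \ref{prop:regular}).
\item There are no other solitons. In particular, a localized solution for
which $\sum_{n}\|\vec\phi_{n+1}-\vec\phi_{n-1}-2\nu\vec e\|$ stays bounded
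along some unbounded sequence of times is in our list
(proposition \ref{prop:complete}).
\end{enumerate}

Section \ref{sec:aux} puts the equations in matrix form and defines the classes
of solutions. The three results are derived in sections \ref{sec:hankel},
\ref{sec:solitons} and \ref{sec:complete}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary system. \label{sec:aux}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Dividing $\vec\phi$ and $\mu$ by $2\nu$, and $t$ by $4\nu^{2}$, we make
$\nu=1/2$. Equation \eref{eq:kdv} is invariant under $m\to-m$, so we may take
$\mu>0$. We put
\begin{equation}
  \mu_{\pm}=\mu\pm\case12,\qquad \theta=-\mu_{-}/\mu_{+},
\end{equation}
so that $\varepsilon=\mu_{+}\mu_{-}$ and $0<|\theta|<1$.
The word `time' means $m$ for \eref{eq:kdv} and $t$ for \eref{eq:yam}. In
formulae containing both variables, the other one is set to zero. Time runs
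over an interval of $\mathbb{Z}$ or $\mathbb{R}$ that contains $0$ and at least
one more point. We omit the time argument, and denote $d/dt$ by a dot and the
shift $m\to m+1$ by a hat.

As in McLeod's treatment of the $\varepsilon$-algorithm \cite{M71}, we replace
vectors by Clifford matrices. Choose anticommuting real skew-symmetric
matrices $E_{1},\dots,E_{d-1}$, of some size $D\times D$, with $E_{l}^{2}=-1$.
Let $J$ be the real span of $1,E_{1},\dots,E_{d-1}$, with the scalar product in
which this basis is orthonormal. For $x,y\in J$,
\begin{equation}
  xx^{T}=\|x\|^{2},\qquad
  yxy=2(x,y^{T})\,y-\|y\|^{2}x^{T}\in J.
\label{eq:J}
\end{equation}
Thus a nonzero $x\in J$ is a multiple of an orthogonal matrix, and
$x^{-1}=x^{T}/\|x\|^{2}\in J$. For general matrices $\|\cdot\|$ is the operator
norm.

We encode $\vec\phi=(\phi^{(1)},\dots,\phi^{(d)})^{T}$ by the matrices
$w_{n}\in J$ defined by
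\begin{equation}
  \phi_{n}^{(d)}+(-1)^{m+n}\sum_{l=1}^{d-1}\phi_{n}^{(l)}E_{l}
  =m\mu+\frac n2+t+w_{n},
\label{def:w}
\end{equation}
and introduce the differences
\begin{equation}
\fl
  v_{n}=1+w_{n+1}-w_{n-1},\qquad
  \delta_{n}=\mu_{-}+\hat w_{n}-w_{n+1},\qquad
  \sigma_{n}=\mu_{+}+\hat w_{n+1}-w_{n}.
\end{equation}
Equations \eref{eq:kdv} and \eref{eq:yam} become, respectively,
\begin{equation}
  \sigma_{n}\delta_{n}=\varepsilon,
  \qquad
  \dot w_{n}=v_{n}^{-1}-1.
\label{eq:nonlin}
\end{equation}
Their linearizations at $w=0$ are
\begin{equation}
  \hat f_{n}-\theta\hat f_{n+1}=f_{n+1}-\theta f_{n},
  \qquad
  \dot f_{n}=f_{n-1}-f_{n+1}.
\label{eq:lin}
\end{equation}
Throughout, solutions of \eref{eq:nonlin} are $J$-valued and
\emph{nondegenerate}: $v_{n}\ne0$, that is, $\vec\phi_{n+1}\ne\vec\phi_{n-1}$.
For \eref{eq:yam} this is automatic.

Let $\BB_{n}$ be the Banach space of sequences $(x_{j})_{j\ge n}$ of real
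$D\times D$ matrices with
\begin{equation}
  \|x\|_{n}=\sum_{l\ge n}\,\sup_{j\ge l}\|x_{j}\|<\infty.
\end{equation}
A sequence on $\mathbb{Z}$ is \emph{decaying} if $\|x\|_{0}<\infty$; nothing
is required as $n\to-\infty$. A solution of \eref{eq:nonlin} or \eref{eq:lin}
is decaying if it is so at each time and, in the continuous case, is
continuous in $t$ in the norm $\|\cdot\|_{0}$.

Put $q_{n}=v_{n}-1$. A solution of \eref{eq:nonlin} is \emph{localized} if, at
each time,
\begin{equation}
  \lim_{n\to+\infty}w_{n}=0,\qquad
  \sum_{n\in\mathbb{Z}}|n|\,\|q_{n}\|<\infty.
\label{def:loc}
\end{equation}
In the continuous case we require the series to converge locally uniformly in
$t$. In the discrete case we require $\delta_{n}\to\mu_{-}$ as $n\to-\infty$,
so that the background has the same slope at both ends. Localized solutions
are decaying, because $w_{n}=-q_{n+1}-q_{n+3}-\cdots$. We measure their size by
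\begin{equation}
  Q=\sum_{n\in\mathbb{Z}}\|q_{n}\|
   =\sum_{n\in\mathbb{Z}}\|\vec\phi_{n+1}-\vec\phi_{n-1}-\vec e\|.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hankel matrices. \label{sec:hankel}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Here we construct a change of variables that turns \eref{eq:lin} into
\eref{eq:nonlin}. Producing solutions from Hankel operators or linear integral
equations is a classical idea \cite{NQC83,P84,M88}. The points that need work
are that the map is onto and that it respects $J$, which in general is not
closed under multiplication.

\subsection{Definitions.}

Let $f$ be a decaying sequence of real $D\times D$ matrices, not necessarily in
$J$. Put
\begin{equation}
  g_{n}=f_{n}+f_{n+1},\qquad h_{n}=g_{n}+g_{n+1},\qquad
  \M H_{n}=(h_{n+s+s'})_{s,s'\ge0}.
\end{equation}
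The block matrix $\M H_{n}$ acts from the right on summable rows. Its norm is
at most $4\|f\|_{n}$, and it is compact, as one sees by truncating $h$. Hence
$1+\M H_{n}$ is invertible unless it has a null row. If it is invertible, as
it is for all large $n$, we call $f$ \emph{regular at $n$} and define
\begin{equation}
  w_{n}=f_{n}-\langle g_{n}|\,(1+\M H_{n})^{-1}\,|g_{n}\rangle .
\label{def:Phi}
\end{equation}
Here $\langle g_{n}|$ and $|g_{n}\rangle$ are the block row and block column
with entries $g_{n},g_{n+1},\dots$. We write $w=\Phi(f)$. Note that $w_{n}$
depends only on the $f_{j}$ with $j\ge n$.

Let $\WW$ be the space of series $X(\zeta)=\sum_{s\ge0}X_{s}\zeta^{s}$ with
summable matrix or row coefficients. We identify such a series with the row of
its coefficients. We also use two-sided formal series whose coefficients at
negative powers are summable. They can be multiplied by elements of $\WW$ and
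by $\zeta^{-1}$. If such a series has no negative powers, we call it a power
series. If $(1+\zeta)Y$ is a power series then so is $Y$, since all
coefficients of $Y$ at negative powers have the same norm. We call this the
\emph{division rule}. Put
\begin{equation}
  R=\sum_{j\in\mathbb{Z}}h_{j}\zeta^{-j-1},\qquad
  \RR_{n}[X]=X(1/\zeta)+\zeta^{n}X(\zeta)R.
\end{equation}

Given $X\in\WW$, let $k_{s}=\sum_{s'}X_{s'}g_{n+s+s'}$. For $s\ge1$ the
coefficient of $\zeta^{-s}$ in $\RR_{n}[X]$ is $X_{s}+k_{s}+k_{s-1}$. It
follows that $\RR_{n}[X]$ is a power series if and only if
\begin{equation}
  X=c-(1+\zeta)k,\qquad k\,(1+\M H_{n})=c\,\langle g_{n}|
\label{eq:march}
\end{equation}
for some $k\in\WW$ and a constant $c$, necessarily $c=X(-1)$. If $f$ is regular
at $n$, we put
\begin{equation}
\fl
  k_{n}=\langle g_{n}|(1+\M H_{n})^{-1},\qquad
  \chi_{n}=1-(1+\zeta)k_{n}=\sum_{s\ge0}\chi_{n,s}\zeta^{s},\qquad
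  \xi_{n}=\RR_{n}[\chi_{n}].
\end{equation}
Then $\xi_{n}$ is a power series, and for $X\in\WW$
\begin{equation}
  \RR_{n}[X]\mbox{ is a power series}
  \quad\Longleftrightarrow\quad X=X(-1)\,\chi_{n}.
\label{eq:unique}
\end{equation}
Since $\sum_{s}(-1)^{s}g_{j+s}=f_{j}$, we have
\begin{equation}
  k_{n}(-1)=\sum_{s}\chi_{n,s}f_{n+s}=w_{n}.
\label{eq:kw}
\end{equation}
The constant terms of $\chi_{n}$ and $\xi_{n}$ are
\begin{equation}
  P_{n}=\chi_{n,0},\qquad
  \alpha_{n}=P_{n}+\sum_{s}\chi_{n,s}h_{n+s-1}.
\label{def:alpha}
\end{equation}
As $n\to+\infty$ we have $\chi_{n}\to1$ in $\WW$, and so
$P_{n},\alpha_{n}\to1$.

\subsection{Shift formulae.}

Let $f$ be regular at $n$ and $n\pm1$. The series $Y=1-\zeta k_{n+1}-k_{n-1}$
satisfies
\[
  (1+\zeta)Y=\zeta\chi_{n+1}+\chi_{n-1},\qquad
  (1+\zeta)\RR_{n}[Y]=\xi_{n+1}+\zeta\xi_{n-1},
\]
and $Y(-1)=v_{n}$ by \eref{eq:kw}. The division rule and \eref{eq:unique} give
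$Y=v_{n}\chi_{n}$. Therefore
\begin{eqnarray}
  \zeta\chi_{n+1}+\chi_{n-1}=(1+\zeta)\,v_{n}\chi_{n},
\label{eq:chi}\\
  \xi_{n+1}+\zeta\xi_{n-1}=(1+\zeta)\,v_{n}\xi_{n},
\label{eq:xi}
\end{eqnarray}
and, taking constant terms,
\begin{equation}
  P_{n-1}=v_{n}P_{n},\qquad \alpha_{n+1}=v_{n}\alpha_{n}.
\label{eq:Palpha}
\end{equation}

Now assume only that $f$ is regular at $n$. By \eref{eq:march}, $k$ is a null
row of $1+\M H_{n-1}$ exactly when
$\RR_{n-1}[(1+\zeta)k]=(1+\zeta)\zeta^{-1}\RR_{n}[k]$ is a power series. This
means that $\RR_{n}[k]$ is a power series without constant term. So
\begin{equation}
  \ker(1+\M H_{n-1})=\{\,c\chi_{n}:\ c\in\mathbb{R}^{1\times D},\ c\,\alpha_{n}=0\,\}.
\label{eq:null}
\end{equation}
In particular, $f$ is regular at $n-1$ if and only if $\alpha_{n}$ is
invertible.

\subsection{Inversion.}

Let $U_{n}\subset\BB_{n}$ consist of the sequences $f$ that are regular at all
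$j\ge n$. Let $U'_{n}\subset\BB_{n}$ consist of the sequences $w$ for which
$v_{j}$ is invertible for all $j>n$. Both sets are open. We claim that
\begin{equation}
  \Phi:U_{n}\to U'_{n}\quad\mbox{is a diffeomorphism.}
\label{eq:diffeo}
\end{equation}

For $l\ge n$ the terms of the Neumann series of \eref{def:Phi} obey
\[
  \left\|\langle g_{l}|\M H_{l}^{p}|g_{l}\rangle\right\|
  \le(4\|f\|_{n})^{p+1}\sup_{j\ge l}\|f_{j}\|,
\]
and the corresponding multilinear maps obey the same estimate. So on the ball
$\|f\|_{n}<1/4$ the map $\Phi$ is a convergent power series in $\BB_{n}$, with
$\Phi(f)=f+O(\|f\|_{n}^{2})$. By the inverse function theorem it is a
diffeomorphism between two neighbourhoods of zero, whose sizes do not depend on
$n$. Since $\|x\|_{n}\to0$ as $n\to+\infty$ for every decaying $x$, the far
tails of $f$ and $w$ determine each other smoothly.

The remaining sites are added one at a time. Let $f\in U_{n}$. Descending
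induction in \eref{eq:Palpha} shows that $v_{j}$, $\alpha_{j}$ and $P_{j-1}$
are invertible for $j>n$. By \eref{def:alpha},
\begin{equation}
  \alpha_{n}\alpha_{n+1}^{-1}=P_{n}\,f_{n-1}\,\alpha_{n+1}^{-1}+c_{n},
\label{eq:affine}
\end{equation}
where $P_{n}$, $\alpha_{n+1}$ and $c_{n}$ are smooth functions on $U_{n}$. Thus
\eref{eq:affine} is a bijective affine function of $f_{n-1}$. The extended
sequence is regular at $n-1$ exactly when the matrix \eref{eq:affine} is
invertible, and then this matrix equals $v_{n}^{-1}=(1+w_{n+1}-w_{n-1})^{-1}$.
So the extensions of $f$ to $U_{n-1}$ correspond smoothly and bijectively to
the extensions of $w$ to $U'_{n-1}$. Finitely many such steps prove
\eref{eq:diffeo}.

\subsection{Reduction to vectors. \label{sec:reduction}}

We show next that $f\in U_{n}$ is $J$-valued if and only if $w=\Phi(f)$ is.

Suppose first that $w$ is $J$-valued and vanishes at large sites, so that $f$
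also vanishes there. Extend $w$ to $\mathbb{Z}$ by taking $v_{j}=1$ for
$j\le n$, and extend $f$ accordingly. By \eref{eq:xi} the formal power series
$x_{j}=\xi_{j+1}\xi_{j}^{-1}$ satisfy
\[
  x_{j}=(1+\zeta)v_{j}-\zeta\,x_{j-1}^{-1}.
\]
The formula $x^{-1}=x^{T}/(xx^{T})$ shows that inversion preserves the power
series with coefficients in $J$ and nonzero constant term. By induction on the
power of $\zeta$, simultaneously for all $j$, all coefficients of $x_{j}$ lie
in $J$. For large $j$ we have $\chi_{j}=1$, hence $\xi_{j}=1+\zeta^{j}R$ and
$x_{j}=\zeta+(1-\zeta)\xi_{j}^{-1}$. So $R$ has coefficients in $J$. Therefore
$h$ is $J$-valued, and so is $f$. A general $J$-valued $w\in U'_{n}$ is the
limit of its truncations in $\BB_{n}$, so the conclusion extends to it by
\eref{eq:diffeo}.

Conversely, let $f$ be $J$-valued. Near zero, $\Phi^{-1}$ preserves the
subspace of $J$-valued sequences and is tangent to the identity, so its image
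contains a neighbourhood of zero in that subspace. Hence $w_{j}\in J$ for large
$j$. We continue by descending induction. Suppose that $f\in U_{n}$ and that
$w_{j}\in J$ for $j\ge n$. By \eref{eq:Palpha} and \eref{eq:J}, the map
\[
  x\mapsto P_{n}\,x\,\alpha_{n+1}^{-1}
  =\lim_{l\to\infty}v_{n+1}\cdots v_{l}\;x\;v_{l}\cdots v_{n+1}
\]
preserves $J$. The extension of $w$ with $v_{n}=1$ has a $J$-valued preimage,
so \eref{eq:affine} gives $c_{n}\in J$. Hence
\begin{equation}
  f_{n-1}\in J\quad\Longrightarrow\quad\alpha_{n}\alpha_{n+1}^{-1}\in J.
\label{eq:alphaJ}
\end{equation}
If $f$ is regular at $n-1$, this gives $v_{n}\in J$ and $w_{n-1}\in J$, which
completes the induction.

\subsection{Continuous evolution.}

Let $f$ be regular at all sites, and let the dot denote the derivative in the
direction $\dot f_{j}=f_{j-1}-f_{j+1}$. Then $\dot R=(\zeta^{-1}-\zeta)R$. The
series
\[
  X=\dot\chi_{n}-(1+\zeta^{-1})\left(v_{n}^{-1}\chi_{n-1}-\chi_{n}\right)
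\]
belongs to $\WW$ by \eref{eq:Palpha}, vanishes at $\zeta=-1$, and satisfies
\[
  \RR_{n}[X]=\dot\xi_{n}+(1+\zeta)\left(\xi_{n}-v_{n}^{-1}\xi_{n-1}\right).
\]
By \eref{eq:unique}, $X=0$, that is,
\begin{equation}
  \dot\chi_{n}=(1+\zeta^{-1})\left(v_{n}^{-1}\chi_{n-1}-\chi_{n}\right).
\label{eq:laxt}
\end{equation}
Dividing by $1+\zeta$ and setting $\zeta=-1$, we get
$\dot w_{n}=v_{n}^{-1}-1$. So the differential of $\Phi$ carries the linear
vector field to the nonlinear one. A decaying solution of either equation is a
$C^{1}$ curve in each $\BB_{n}$, because the right-hand side is continuous
there. By \eref{eq:diffeo}, $f$ solves the linear equation if and only if
$\Phi(f)$ solves the nonlinear one.

\subsection{Discrete evolution.}

Let $f$ and $\hat f$ be decaying, $J$-valued and related by \eref{eq:lin}, so
that $(\mu_{+}+\mu_{-}\zeta)\hat R=(\mu_{-}+\mu_{+}\zeta)R$. Assume that $f$ is
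regular everywhere and that $\hat f\in U_{n}$. For $j\ge n$ the series
$Y=\mu_{-}-(\mu_{-}+\mu_{+}\zeta)\hat k_{j}+\zeta k_{j+1}$ satisfies
\[
  Y(-1)=\delta_{j},\qquad
  (1+\zeta)\RR_{j}[Y]=(\mu_{+}+\mu_{-}\zeta)\,\hat\xi_{j}-\xi_{j+1}.
\]
As before $Y=\delta_{j}\chi_{j}$, which reads
\begin{equation}
  (\mu_{-}+\mu_{+}\zeta)\,\hat\chi_{j}
  =\zeta\chi_{j+1}+(1+\zeta)\,\delta_{j}\chi_{j}.
\label{eq:laxm}
\end{equation}
Since $v_{j}+\delta_{j}=\sigma_{j-1}$, the constant terms of $Y$ and
$\RR_{j}[Y]$ give
\begin{equation}
  \mu_{-}\hat P_{j}=\delta_{j}P_{j},\qquad
  \mu_{+}\hat\alpha_{j}=\sigma_{j-1}\alpha_{j}.
\label{eq:hatPalpha}
\end{equation}
The first relation and \eref{eq:Palpha} show that $\delta_{j}\ne0$ and
$\delta_{j}v_{j+1}=\hat v_{j+1}\delta_{j+1}$. Substituting
$v_{j+1}=\sigma_{j}-\delta_{j+1}$ and $\hat v_{j+1}=\sigma_{j+1}-\delta_{j}$,
we obtain $\delta_{j}\sigma_{j}=\sigma_{j+1}\delta_{j+1}$. As $\delta_{j}$ is a
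multiple of an orthogonal matrix, $\|\sigma_{j}\delta_{j}-\varepsilon\|$ does
not depend on $j$. It tends to zero, so $\sigma_{j}\delta_{j}=\varepsilon$ for
all $j\ge n$.

Conversely, let $w$ and $w'$ be consecutive rows of a decaying solution, and
let $f=\Phi^{-1}(w)$. Equation \eref{eq:lin} has exactly one decaying solution,
\[
  \hat f_{n}=\sum_{s\ge0}\theta^{s}\,(f_{n+s+1}-\theta f_{n+s}).
\]
For large $n$ both $x=w'$ and $x=\hat w=\Phi(\hat f)$ satisfy
\begin{equation}
  x_{n}=w_{n+1}-\mu_{-}+\varepsilon\,(\mu_{+}+x_{n+1}-w_{n})^{-1}.
\label{eq:riccati}
\end{equation}
Thus $\|\hat w_{n}-w'_{n}\|\le(|\theta|+o(1))\,\|\hat w_{n+1}-w'_{n+1}\|$.
Since the difference tends to zero, it vanishes for large $n$. Suppose now that
$\hat f\in U_{n}$ and $\hat w_{j}=w'_{j}$ for $j\ge n$. Then $\sigma_{n-1}$ is
invertible, and so is $\hat\alpha_{n}$ by \eref{eq:hatPalpha}. Hence
$\hat f\in U_{n-1}$, and \eref{eq:riccati} gives $\hat w_{n-1}=w'_{n-1}$.
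By induction $\hat f$ is regular everywhere and $\Phi(\hat f)=w'$.

We have proved the following.

\begin{proposition}\label{prop:general}
For every $d\ge1$, formulae \eref{def:Phi} and \eref{def:w} define a bijection
from the decaying $J$-valued solutions of the linear equation \eref{eq:lin}
that are regular at all sites and times onto the nondegenerate decaying
solutions of \eref{eq:kdv} or, respectively, of \eref{eq:yam}.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{N-soliton solutions. \label{sec:solitons}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Explicit formulae.}

By an \emph{exponential polynomial} we mean a finite sum
$\sum_{j}p_{j}(n)\rho_{j}^{n}$, where the $p_{j}$ are polynomials and the
exponents $\rho_{j}$ are complex numbers with $0<|\rho_{j}|<1$. The
multiplicity of $\rho_{j}$ is $1+\deg p_{j}$. In this section we assume
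$\rho_{j}\ne\theta$ in the discrete case.

Take a $J$-valued exponential polynomial and write it as
$\langle\beta|\M Z^{n}|r\rangle$. Here $\M Z$ is a complex $\ell\times\ell$
matrix with eigenvalues $\rho_{j}$, and $\langle\beta|$ and $|r\rangle$ have
sizes $D\times\ell$ and $\ell\times D$. Put
\begin{equation}
  \Theta_{n}(\rho)=\rho^{n}B(\rho)^{m}\,e^{t(1/\rho-\rho)},\qquad
  B(\rho)=\frac{\rho-\theta}{1-\theta\rho},
\end{equation}
and $\M\Theta_{n}=\Theta_{n}(\M Z)$. Then
$f_{n}=\langle\beta|\M\Theta_{n}|r\rangle$ solves \eref{eq:lin}. It remains
$J$-valued, because $\M\Theta_{0}$ is a real polynomial in $\M Z$.

Let $\M O$ be the block column with entries $\langle\beta|(1+\M Z)\M Z^{s}$,
and $\M C$ the block row with entries $\M Z^{s}(1+\M Z)|r\rangle$, $s\ge0$.
The matrix $\M M=\M C\M O$ is the unique solution of the Sylvester equation
\begin{equation}
  \M K\M M+\M M\M K=|r\rangle\langle\beta|,\qquad
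  \M K=\kappa(\M Z),\qquad
  \kappa(\rho)=\frac{1-\rho}{2(1+\rho)},
\label{eq:sylv}
\end{equation}
which in the scalar case is the starting point of \cite{NAH09,ZZ13}.
We call the triple $(\langle\beta|,\M Z,|r\rangle)$ \emph{minimal} if $\M C$ and
$\M O$ have rank $\ell$. This can always be achieved by restricting to the
range of $\M C$ and factoring out the kernel of $\M O$.

We have
\[
  \M H_{n}=\M O\M\Theta_{n}\M C,\qquad
  \langle g_{n}|=\langle\beta|\M\Theta_{n}\M C,\qquad
  |g_{n}\rangle=\M O\M\Theta_{n}|r\rangle .
\]
In particular $\ell=\mathop{\rm rank}\M H_{n}$ for a minimal triple. The
sequence $f$ is regular at $n$ exactly when
$\M G_{n}=(\M\Theta_{n}^{-1}+\M M)^{-1}$ exists. In that case
$\M G_{n}\M C(1+\M H_{n})=\M\Theta_{n}\M C$, and hence
\begin{equation}
  k_{n}=\langle\beta|\M G_{n}\M C,\qquad
  \M O\M G_{n}\M C=1-(1+\M H_{n})^{-1}.
\label{eq:kG}
\end{equation}
Substitution into \eref{def:Phi} gives the following result.

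\begin{proposition}\label{prop:solitons}
Let $\langle\beta|\M Z^{n}|r\rangle$ be any $J$-valued exponential polynomial,
and let $\M M$ solve \eref{eq:sylv}. On every time interval on which the
inverses below exist for all $n$, the matrices
\begin{equation}
  w_{n}=\langle\beta|\left(\M\Theta_{n}^{-1}+\M M\right)^{-1}|r\rangle
\label{eq:soliton}
\end{equation}
belong to $J$ and define, through \eref{def:w}, a solution of \eref{eq:kdv} or
\eref{eq:yam}.
\end{proposition}

We call \eref{eq:soliton} a \emph{soliton solution}, and say that it is
\emph{nonsingular} when these inverses exist. If the exponents are simple, then
$f_{n}=\sum_{j=1}^{N}\Theta_{n}(\rho_{j})r_{j}$ with amplitudes
$r_{j}\in J\otimes\mathbb{C}\cong\mathbb{C}^{d}$. The only restriction is that
the set of pairs $(\rho_{j},r_{j})$ be closed under complex conjugation. With
$\kappa_{j}=\kappa(\rho_{j})$, formula \eref{eq:soliton} becomes
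\begin{equation}
  w_{n}=\sum_{j=1}^{N}x_{j},\qquad
  \frac{x_{j}}{\Theta_{n}(\rho_{j})}
  +r_{j}\sum_{l=1}^{N}\frac{x_{l}}{\kappa_{j}+\kappa_{l}}=r_{j}.
\end{equation}

For $d=3$, take $\kappa_{j}=iL_{j}$ and $r_{j}=\frac12a_{j}(E_{1}-iE_{2})$,
together with their conjugates. Since $(E_{1}\pm iE_{2})^{2}=0$, half of the
unknowns can be eliminated. Up to an additive constant, the result is the
solution of \cite{V19} with parameters $a_{j}$ and $L_{j}$,
$\mathop{\rm Im}L_{j}<0$. (The frequency matrix $\M\Omega$ printed there has to
be divided by $\nu$.) In any dimension $d\ge2$, the choice $N=1$,
$\Theta_{n}(\rho_{1})=e^{y}$ and $r_{1}=2\kappa_{1}(\cos\varphi+E_{1}\sin\varphi)$
gives
\begin{equation}
  w_{n}=\kappa_{1}\left(1+\frac{\sinh y+E_{1}\sin\varphi}{\cosh y+\cos\varphi}\right).
\label{eq:one}
\end{equation}
This is the planar soliton of \cite{AP08} in potential form. In \cite{V19} it
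occurs with $\cos\varphi=0$.

\subsection{Regularity.}

Split $f_{n}=f^{\parallel}_{n}+f^{\perp}_{n}$, where $f_{n}^{\parallel}$ is a
scalar and $f_{n}^{\perp}$ is a combination of the $E_{l}$. The part of
$\M H_{n}$ that comes from $f^{\perp}$ is skew-symmetric. Suppose that
\begin{equation}
  f^{\parallel}_{n}=\sum_{j}\lambda_{j}\Theta_{n}(\rho_{j}),\qquad
  \lambda_{j}>0,\quad\rho_{j}>0,
\label{eq:positive}
\end{equation}
with, in addition, $\rho_{j}>\theta$ in the discrete case. The sum may be
empty, and nothing is assumed about $f^{\perp}$ or its exponents. Then the
symmetric part of $\M H_{n}$ is nonnegative. So $1+\M H_{n}$ has no null rows,
and its inverse on square-summable rows has norm at most $1$.

For a minimal triple, \eref{eq:kG} now shows that $\M G_{n}$ is bounded,
uniformly in $n$ and in time. The same is then true of
\[
  \M G_{n}\M\Theta_{n}^{-1}=1-\M G_{n}\M M,\qquad
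  \M\Theta_{n}^{-1}\M G_{n}=1-\M M\M G_{n}.
\]
Letting $n\to-\infty$, we see that $\det\M M\ne0$. If all exponents of $f$ are
simple, we can take $\M Z$ diagonal, with entries $z_{j}$. The $j$th row and
column of $\M G_{n}$ are then $O(\min\{1,|\Theta_{n}(z_{j})|\})$. From
$\M G_{n+1}-\M G_{n-1}
=\M G_{n+1}(\M\Theta_{n-1}^{-1}-\M\Theta_{n+1}^{-1})\M G_{n-1}$ we obtain
\[
  \|q_{n}\|\le\mbox{const}\sum_{j}
  \min\left\{|\Theta_{n}(z_{j})|,\ |\Theta_{n}(z_{j})|^{-1}\right\}.
\]
Summation over $n$ shows that $Q$ is bounded in time.

We turn to arbitrary amplitudes, with $d\ge2$. Fix $N$ exponents, counted with
multiplicity and closed under conjugation. Let $V$ be the $N$-dimensional space
of real scalar exponential polynomials with these exponents. The soliton
solutions are parametrized by the initial value of $f$ in
$V\otimes J\cong\mathbb{R}^{dN}$. The operator $\M H_{0}$ maps every row into
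$V\otimes\mathbb{R}^{D}$. Its restriction $\M A(f)$ to this space is linear in
$f$. Let $\Gamma$ be the set of $f$ for which $\M A(f)$ has a complex
eigenvalue of algebraic multiplicity at least $D$. This is a real algebraic
cone. Put
\[
  \Sigma=\{f\in\Gamma:\ \det(1+\M A(f))=0\}.
\]

Suppose that the solution is singular at some time, and let $n-1$ be the
largest site at which $f$ is then not regular. By \eref{eq:alphaJ},
$\alpha_{n}\alpha_{n+1}^{-1}$ is a non-invertible element of $J$, so
$\alpha_{n}=0$. By \eref{eq:null}, $1+\M H_{n-1}$ has $D$ independent null
rows. Thus a translate of $f$ in $n$ and in time belongs to $\Sigma$.

We claim that $\Gamma\ne V\otimes J$. Take $f=f'+f''E_{1}$ with $f',f''\in V$,
and put $z=f'+if''$. Over $\mathbb{C}$, the operator $\M A(f)$ is the direct
sum of $D/2$ copies of its scalar analogue $\M A(z)$ and $D/2$ copies of the
complex conjugate of $\M A(z)$. It is enough to find $z$ for which $\M A(z)$
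has $N$ distinct nonzero eigenvalues. Indeed, multiplication of $z$ by a
suitable phase then separates them from their conjugates, so that all
multiplicities equal $D/2$.

Let $0=V_{0}\subset V_{1}\subset\dots\subset V_{N}=V\otimes\mathbb{C}$ be
obtained by adding the exponents one at a time. For generic $z\in V_{l}$ the
shifts of the corresponding sequence $h$ span $V_{l}$. If $x\in V_{l}$ and
$x\M A(z)=0$, it follows that $\sum_{s\ge0}x_{s}y_{s}=0$ for all $y\in V_{l}$.
So $\sum_{s\ge0}x_{s}\zeta^{s}$ vanishes at the first $l$ exponents, counted
with multiplicity. This function is rational with a numerator of degree less
than $l$, whence $x=0$. Thus $\M A(z)$ is invertible on $V_{l}$ for generic
$z\in V_{l}$. Now suppose that $z\in V_{l-1}$ gives $l-1$ distinct nonzero
eigenvalues on $V_{l-1}$. On $V_{l}$ it gives these and the simple eigenvalue
$0$. A small generic perturbation in $V_{l}$ gives $l$ distinct nonzero
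eigenvalues. The claim follows by induction.

Consequently $\dim\Gamma\le dN-1$. The semialgebraic map
$(\lambda,f)\mapsto\lambda f$ from $(0,\infty)\times\Sigma$ to $\Gamma$ has
finite fibres, so $\dim\Sigma\le dN-2$. The translates of $\Sigma$ in $n$ and
in time are covered by countably many smooth images of
$\Sigma\times\mathbb{R}$, and therefore form a null set. We arrive at the
following statement.

\begin{proposition}\label{prop:regular}
(a) If $f^{\parallel}$ has the form \eref{eq:positive}, the soliton solution
\eref{eq:soliton} is nonsingular at all times, whatever $f^{\perp}$ is, and
$\det\M M\ne0$ for a minimal triple. If moreover the exponents are simple, then
$Q$ is bounded in time.

(b) Let $d\ge2$, and fix any exponents and multiplicities. For Lebesgue almost
all amplitudes, the soliton solution is nonsingular at all times.
\end{proposition}

Part (b) is false for \eref{eq:yam} with $d=1$. A negative amplitude
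corresponds to $\varphi=\pi$ in \eref{eq:one}, and the solution then has poles.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness. \label{sec:complete}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $w$ be any localized solution, and let $f=\Phi^{-1}(w)$, $\chi_{n}$ and
$\xi_{n}$ be as in section \ref{sec:hankel}. We show that either $w$ is a
soliton solution or $Q$ grows.

\subsection{Scattering data.}

Summing \eref{eq:chi} from $+\infty$, we get for $|\zeta|\le1$
\begin{equation}
  \chi_{n}=1+\sum_{j>n}\gamma\,(1-\zeta^{j-n})\,q_{j}\chi_{j},
  \qquad \gamma=\frac{1+\zeta}{1-\zeta}.
\label{eq:volterra}
\end{equation}
For $\zeta\ne1$ this equation has a unique bounded solution, and iteration
gives $\|\chi_{n}\|\le e^{2|\gamma|Q}$. Put
\begin{equation}
  a=1+\gamma\sum_{j\in\mathbb{Z}}q_{j}\chi_{j},\qquad
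  b=-\gamma\sum_{j\in\mathbb{Z}}\zeta^{j}q_{j}\chi_{j},
\label{def:ab}
\end{equation}
where $b$ is defined only for $|\zeta|=1$, $\zeta\ne1$. As $n\to-\infty$, we
have $\chi_{n}=a+b\,\zeta^{-n}+o(1)$ at these points, locally uniformly in
time. In the open disc, $\chi_{n}\to a$ uniformly on compact sets. Passing to
this limit in \eref{eq:laxm}, or in the integrated form of \eref{eq:laxt}, we
find
\begin{equation}
  a=a^{0},\qquad \Theta_{0}(\zeta)\,b=b^{0},
\label{eq:abevol}
\end{equation}
where $a^{0}$ and $b^{0}$ are the values at time zero. We call the solution
\emph{reflectionless} if $b\equiv0$.

We need two more solutions of the linear problem. The kernel of
\eref{eq:volterra} is a polynomial in $\zeta$, bounded by $2(j-n)$ in the
closed disc. By \eref{def:loc}, for large $n$ the iteration converges uniformly
in that disc, and \eref{eq:chi} continues the solution to all $n$. Applying the
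same construction after the reflection $n\to-n$, and after transposition, we
obtain solutions of
\[
  \psi_{n+1}+\zeta\psi_{n-1}=(1+\zeta)v_{n}\psi_{n},\qquad
  \zeta\eta_{n+1}+\eta_{n-1}=(1+\zeta)\eta_{n}v_{n}.
\]
They are analytic in the open disc and continuous in the closed one. Uniformly
there, $\psi_{n}\to1$ as $n\to-\infty$ and $\eta_{n}\to1$ as $n\to+\infty$.
The recurrences show that
\[
  S=\eta_{n}\psi_{n+1}-\zeta\,\eta_{n+1}\psi_{n}
\]
does not depend on $n$. At $\zeta=0$ they show that $\eta_{n}(0)$ and
$\psi_{n}(0)$ are invertible. Hence $S(0)$ is invertible.

\subsection{Reflectionless solutions.}

Let $b\equiv0$ and fix the time. For $|\zeta|=1$, $\zeta\ne1$, the sequence
$\chi_{n}(1/\zeta)$ satisfies the same recurrence as $\psi_{n}(\zeta)$, and it
tends to $a(1/\zeta)$ as $n\to-\infty$. By uniqueness for the reflected
equation \eref{eq:volterra}, $\chi_{n}(1/\zeta)=\psi_{n}(\zeta)a(1/\zeta)$.
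Letting $n\to+\infty$ in $S$, we get $S(\zeta)a(1/\zeta)=1-\zeta$. Therefore
\begin{equation}
  \psi_{n}(\zeta)=\chi_{n}(1/\zeta)\,T(\zeta),\qquad T=\frac{S}{1-\zeta}.
\label{eq:T}
\end{equation}

For large positive $n$ the matrix $\chi_{n}$ is invertible on the circle, so
the restriction of $T$ to the circle extends continuously to $\zeta=1$. For
large negative $n$ the matrix $\psi_{n}$ is invertible, so this extension is
invertible on the whole circle. Its Fourier coefficients with negative indices
are all equal, because $(1-\zeta)T=S$, and hence they vanish. Thus $T$ is
continuous in the closed disc. Its determinant has finitely many zeros there,
and none at the origin or on the circle.

By \eref{eq:T} and Morera's theorem, $\psi_{n}T^{-1}$ continues
$\chi_{n}(1/\zeta)$ meromorphically into the disc. So $\chi_{n}(1/\zeta)$ is
rational and has no pole at $\zeta=0$. The same holds for
$\chi_{n}(\zeta)^{-1}$, since $P_{n}$ is invertible. Choose a scalar polynomial
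$p=\sum_{l}p_{l}\zeta^{l}$ with $p_{0}\ne0$ such that $p\chi_{n}^{-1}$ and
$p\chi_{n}^{-1}\chi_{n}(1/\zeta)$ are polynomials. Then
\[
  \zeta^{n}pR=p\chi_{n}^{-1}\xi_{n}-p\chi_{n}^{-1}\chi_{n}(1/\zeta)
\]
is a power series, which means that $\sum_{l}p_{l}h_{j+l}=0$ for $j\ge n$. So
on the half-line $j\ge n$ the sequence $f$ obeys a linear recurrence with
constant coefficients and nonzero characteristic roots. As it tends to zero, it
is an exponential polynomial there. Since $n$ is arbitrary, and exponential
polynomials that agree on a half-line coincide, $f$ is an exponential
polynomial on all of $\mathbb{Z}$.

Write $f_{n}=\langle\beta|\M Z^{n}|r\rangle$ with a minimal triple. The
fixed-time formulae \eref{eq:sylv} and \eref{eq:kG} apply with
$\M\Theta_{n}=\M Z^{n}$. Since $\chi_{n}\to a$ in the disc, each coefficient of
$k_{n}=\langle\beta|\M G_{n}\M C$ converges as $n\to-\infty$. Because $\M C$
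has full rank, $\langle\beta|\M G_{n}$ tends to some $\langle x|$, and
$\langle x|\M M=\langle\beta|$. So $\langle\beta|$ annihilates the null columns
of $\M M$. By \eref{eq:sylv} these columns form a subspace invariant under
$\M K$, and hence under $\M Z$. They are therefore annihilated by $\M O$, and
minimality gives $\det\M M\ne0$. From \eref{eq:kG} we now have, with
$\kappa=\kappa(\zeta)$,
\begin{equation}
  a=1-\langle\beta|\M M^{-1}(\kappa+\M K)^{-1}|r\rangle,\qquad
  \det a=\frac{\det(\kappa-\M K)}{\det(\kappa+\M K)}.
\label{eq:deta}
\end{equation}
The second formula follows from
$|r\rangle\langle\beta|\M M^{-1}=\M K+\M M\M K\M M^{-1}$.

The eigenvalues of $\M K$ have positive real parts, so nothing cancels in
\eref{eq:deta}. By \eref{eq:abevol}, the characteristic polynomial of $\M Z$ is
the same at all times. In the discrete case $\theta$ is not among its roots.
Otherwise $B(\M Z)$ would be singular, and the Hankel matrix of
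$\hat f_{n}=\langle\beta|\M Z^{n}B(\M Z)|r\rangle$ would have rank less than
$\ell$. Thus $f$ stays in a fixed finite-dimensional shift-invariant space, in
which \eref{eq:lin} is uniquely solvable in both directions of time. It follows
that $w$ is given by \eref{eq:soliton} at all times, with the triple taken at
time zero.

Conversely, consider a nonsingular soliton solution with $\det\M M\ne0$. Then
$\M G_{n}$ tends to $0$ as $n\to+\infty$ and to $\M M^{-1}$ as $n\to-\infty$,
exponentially and locally uniformly in time. So the solution is localized. By
\eref{eq:kG}, $\chi_{n}$ converges on the circle as $n\to-\infty$, which means
that $b\equiv0$.

\subsection{Solutions with radiation.}

Let $b^{0}\not\equiv0$ and write $\zeta=e^{i\varphi}$. Since $b^{0}$ is
continuous, there are a closed arc $I$ not containing $\pm1$ and a smooth
function $\omega$ supported in $I$ with $\int\omega\,b^{0}\,d\varphi\ne0$.
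Let $\tilde\gamma$ be a smooth function on the circle that equals $\gamma$ on
$I$. Denote by $\|\cdot\|_{A}$ the sum of the norms of the Fourier
coefficients. This norm is submultiplicative and $\|\zeta^{j}\|_{A}=1$.

Replace $\gamma$ by $\tilde\gamma$ in \eref{eq:volterra} and \eref{def:ab}.
The $p$th term of the iteration has $\|\cdot\|_{A}$-norm at most
$(2\|\tilde\gamma\|_{A}Q)^{p}/p!$. We obtain a function $\tilde b$ that equals
$b$ on $I$ and satisfies $\|\tilde b\|_{A}\le\exp(3\|\tilde\gamma\|_{A}Q)$.
Using \eref{eq:abevol} and expanding $\tilde b$ in its Fourier series, we find
\begin{equation}
  \left\|\int\omega\,b^{0}\,d\varphi\right\|
  \le e^{3\|\tilde\gamma\|_{A}Q}\;
  \sup_{l\in\mathbb{Z}}
  \left|\int\omega\,e^{il\varphi}\,\Theta_{0}(e^{i\varphi})\,d\varphi\right|.
\label{eq:disp}
\end{equation}
The phase in the last integral is $l\varphi-2t\sin\varphi$ or
$l\varphi+m\arg B(e^{i\varphi})$, and
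\[
  \frac{d}{d\varphi}\arg B(e^{i\varphi})
  =\frac{1-\theta^{2}}{1-2\theta\cos\varphi+\theta^{2}}.
\]
Let $\tau$ stand for $|t|$ or $|m|$. On $I$, the second derivative of the phase
is at least a positive constant times $\tau$ in modulus, for every $l$. Van der
Corput's lemma \cite[chapter VIII, section 1.2]{S93} states that
$|\int\omega e^{iF}d\varphi|\le\mbox{const}\,\lambda^{-1/2}$ if $F$ is real and
$|F''|\ge\lambda$ on $I$, with a constant depending only on $\omega$. So the
supremum in \eref{eq:disp} is $O(\tau^{-1/2})$, while the left-hand side is a
positive constant. Taking logarithms completes the proof of the last result.

\begin{proposition}\label{prop:complete}
Let $d\ge1$. The reflectionless localized solutions of \eref{eq:kdv} and
\eref{eq:yam} are exactly the nonsingular soliton solutions \eref{eq:soliton}
with $\det\M M\ne0$. For every other nondegenerate localized solution there are
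constants $c_{1}>0$ and $c_{2}$ such that
\begin{equation}
  Q\ge c_{1}\ln\tau-c_{2}
\end{equation}
at all times at which it is defined, where $\tau=|m|$ or $\tau=|t|$.
In particular, a nondegenerate localized solution for which $Q=o(\ln\tau)$
along some sequence of times with $\tau\to\infty$ is a soliton solution.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion.}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The constructions of \cite{V19,AP08} start from soliton data and produce a
solution. Here one can also start from the solution. The key is
\eref{eq:affine}: each new site enters through an affine map, so $f$ is
recovered from $w$ without locating any eigenvalues. That a reflectionless
solution has only finitely many of them is then a conclusion. The same formula
explains the role of the dimension. A singularity requires the vanishing of the
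vector $\alpha_{n}\alpha_{n+1}^{-1}\in J$, which is $d$ conditions, and time
supplies only one parameter.

The last assertion of proposition \ref{prop:complete} identifies solitons by
their behaviour, with no reference to scattering theory. A result of this type
for the continuous scalar KdV equation was proved by Friederich \cite{F20}, with
a different non-dispersion condition and by means of soliton resolution. Our
argument does not use long-time asymptotics.

Some questions remain open. Proposition \ref{prop:regular}(a) gives solutions
with any number of solitons and bounded $Q$, but we have not determined for
which of the other solutions \eref{eq:soliton} $Q$ is bounded. We do not claim
that the logarithmic rate is sharp. Finally, we have not treated the degenerate
solutions of \eref{eq:kdv}, in which $\vec\phi_{m,n+1}=\vec\phi_{m,n-1}$ at some
site, or backgrounds other than \eref{eq:bg}.

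%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{References}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
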